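\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand\cC{{\mathcal C}}
\newcommand\cF{{\mathcal F}}
\newcommand\cG{{\mathcal G}}
\newcommand\E{{\mathbb E}}
\newcommand\eps{\varepsilon}

\begin{document}

\title{Short proofs of the induced and non-induced bounds for complete multi-level posets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Patk\'os bounded the size of a family of subsets of $[n]$ with no induced copy of $K_{r,t}$ or $K_{r,s_1,\dots,s_j,t}$, or with no copy of $K_{r,s,t}$, and determined the asymptotics for many of these posets. We give a short, self-contained proof of all these bounds. Instead of partitioning the maximal chains according to the whole forbidden poset, we split the family into parts, each of which avoids a single fork or a single diamond. The error term $o(1/n)$ in the upper bounds improves to an explicit $O(1/n^2)$.
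\end{abstract}

\section{Introduction}

Throughout, $[n]=\{1,\dots,n\}$, $N=\binom{n}{\lfloor n/2\rfloor}$ and $z^+=\max\{z,0\}$. A \textit{level} of $2^{[n]}$ consists of all sets of one size, and $\Sigma(n,h)$ is the total size of the $h$ largest levels. For $A\subseteq B$ we write $[A,B]=\{F:A\subseteq F\subseteq B\}$. In asymptotic statements the poset is fixed, $n$ tends to infinity, and implied constants may depend on the poset.

By Sperner's theorem \cite{S}, an antichain in $2^{[n]}$ has at most $N$ members. Erd\H os \cite{E} extended this to families with no chain of $h+1$ sets, for which the maximum is $\Sigma(n,h)$. Katona and Tarj\'an \cite{KT} proposed forbidding an arbitrary finite poset $P$. A \textit{copy} of $P$ in a family $\cF$ is the image of an injection $\varphi:P\to\cF$ such that $p\le q$ implies $\varphi(p)\subseteq\varphi(q)$. The copy is \textit{induced} if the converse implication holds too. The largest size of a $P$-free family in $2^{[n]}$, that is, one with no copy of $P$, is $La(n,P)$. Let $\pi(P)=\lim La(n,P)/N$ when the limit exists, and let $e(P)$ be the largest $h$ such that $h$ consecutive levels always form a $P$-free family. Forbidding only induced copies defines $La^*(n,P)$, $\pi^*(P)$ and $e^*(P)$.

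Bukh \cite{B} and Griggs and Lu \cite{GLu} conjectured that $\pi(P)=e(P)$. Bukh proved this for tree posets, and Boehnlein and Jiang \cite{BJ} proved the induced analogue of his theorem. The conjecture is false in general, as shown by Ellis, Ivan and Leader \cite{EIL}, and Tompkins \cite{T} recently disproved it for the four-element diamond.

The complete multi-level poset $K_{a_1,\dots,a_l}$ consists of antichains of sizes $a_1,\dots,a_l$, each lying entirely below the next. We reprove the bounds of Patk\'os \cite{P} for these posets, namely Theorems 1.7, 1.8, 1.9 and 1.11 in the arXiv version of his paper. Let $f=f(r,t)\in\{0,1,2\}$ count the entries of the pair $(r,t)$ that exceed $1$, and put
\[
m^*_s=\min\left\{m: s\le\binom{m}{\lfloor m/2\rfloor}\right\},\qquad \eps_n=\frac2n+\frac{56}{n^2}.
\]
The upper bounds in \cite{P} have $2/n+o(1/n)$ where ours have $\eps_n$. We begin with two levels.

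\begin{theorem}\label{thm:two}
If $r,t\ge2$, then
\[
\Sigma(n,2)+\left(\frac{r+t-2}{n}-O(n^{-2})\right)N\le La^*(n,K_{r,t})\le\bigl(2+(r+t-2)\eps_n\bigr)N.
\]
\end{theorem}

The non-induced result for three levels uses the following parameters of an integer $u\ge0$:
\begin{equation}\label{eq:par}
m=\lceil\log_2(u+2)\rceil,\qquad M=\binom{m}{\lfloor m/2\rfloor},\qquad \beta=m+1-\frac{2^m-u-1}{M}.
\end{equation}

\begin{theorem}\label{thm:weak}
Let $r,t\ge1$, $s\ge2$, $P=K_{r,s,t}$ and $u=s-f$. Then
\[
La(n,P)\ge\Sigma(n,m+f)+\left(\frac{(r-2)^++(t-2)^+}{n}-O(n^{-2})\right)N.
\]

(1) If $u\le 2^m-M-1$, then $La(n,P)\le(m+f+(r+t-2)\eps_n)N$ and $\pi(P)=e(P)=m+f$. This includes the case $s=2$, $f>0$, where $m+f=3$.

(2) If $u\ge2^m-M$, then $La(n,P)\le(\beta+f+(r+t-2)\eps_n)N$. For large $n$ the term $(r+t-2)\eps_n$ may be omitted.
\end{theorem}

In \cite{P} the bound in (2) is displayed without a lower order term, although the proof there produces one. The last sentence of (2) recovers the displayed form. It needs a separate argument, which we postpone to the end and use nowhere else.

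The main theorem treats induced copies with any number of levels.

\begin{theorem}\label{thm:main}
Let $r,t,j\ge1$ and $s_1,\dots,s_j\ge2$. Put $P=K_{r,s_1,\dots,s_j,t}$ and $h=f+\sum_{i=1}^jm^*_{s_i}$.

(i) We have $La^*(n,P)\ge\Sigma(n,h)+\left(\frac{r+t-2}{n}-O(n^{-2})\right)N$.

(ii) For every $c\in(1/2,1)$ there is an integer $s_c$, depending only on $c$, with the following property. If each $s_i$ either equals $4$ or satisfies $s_c\le s_i\le c\binom{m^*_{s_i}}{\lfloor m^*_{s_i}/2\rfloor}$, then
\[
La^*(n,P)\le\bigl(h+(r+t-2)\eps_n\bigr)N.
\]
In this case $\pi^*(P)=e^*(P)=h$ and $La^*(n,P)=(e^*(P)+O(1/n))N$.

(iii) There is an absolute constant $s_0$ such that if all $s_i\ge s_0$, then $La^*(n,P)\le(h+j+(r+t-2)\eps_n)N$.
\end{theorem}

Parts (i)--(iii) of \cite[Theorem 1.11]{P} are contained in the case $j=1$, and its part (iv) is the last assertion of (ii).

The proof in \cite{P} marks up to $j+1$ sets on every maximal chain, according to the antichains of the family that lie below or between them. It then counts within each class of chains, treating separately those on which the marking breaks down. We avoid this by \textit{enlarging} the forbidden poset. Once one-element levels are inserted, it falls apart into forks and diamonds, and the bounds for these pieces add up to the bounds above.

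The tools have earlier sources. The splitting lemma is due to Griggs and Li \cite[Lemma 4.1]{GL2} in the non-induced case, and Lu and Milans \cite{LM} use a related splitting for induced copies. The closest earlier argument is that of Gr\'osz, Methuku and Tompkins \cite[Section 3]{GMT}, who glue diamonds to bound $La(n,K_{a_1,\dots,a_l})$ up to a constant factor. Gerbner, Nagy, Patk\'os and Vizer \cite{GNPV} split induced $K_{r,1,t}$-free families into two fork-free parts; together with the fork bound of \cite{GL1}, this already gives the upper bound of Theorem~\ref{thm:two} with an $O(n^{-2})$ error term. Our contribution is to show that gluing, with forks at the two ends, yields all the upper bounds of \cite{P} with their second order terms, and to give brief proofs for the pieces.

Section~\ref{sec:lem} treats gluing, forks and diamonds, and Section~\ref{sec:pr} deduces the theorems. We quote only Sperner's theorem and, for the last sentence of Theorem~\ref{thm:weak}, Ramsey's theorem.

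\section{Preliminary definitions and lemmas}\label{sec:lem}

The \textit{forks} are $K_{r,1}$ and $K_{1,t}$. The \textit{diamonds} are $D_s=K_{1,s,1}$, with $D_0$ the two-element chain. If $P$ has a greatest element and $Q$ has a least element, then $P\otimes Q$ is obtained by placing $P$ below $Q$ and identifying these two elements.

\begin{lemma}\label{lem:glue}
We have $La^*(n,P\otimes Q)\le La^*(n,P)+La^*(n,Q)$, and the same holds for $La$.
\end{lemma}

\begin{proof}
Read ``copy'' as ``induced copy'' throughout for $La^*$. Suppose that $\cF$ has no copy of $P\otimes Q$, and let $\cG$ consist of the top sets of the copies of $P$ in $\cF$. Then $\cF\setminus\cG$ has no copy of $P$. Also $\cG$ has no copy of $Q$: its bottom set would be the top of a copy of $P$ in $\cF$, and the two copies together would form $P\otimes Q$.
\end{proof}

For the pieces we use Lubell's random chain \cite{L}, conditioned on its first, or its first and last, member of the family, as in \cite{GL1,GLL}. Let $\cC$ be a uniformly random maximal chain of $2^{[n]}$. It contains a given set $F$ with probability $1/\binom{n}{|F|}$, so every family $\cF$ satisfies
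\begin{equation}\label{eq:weight}
|\cF|=\E\sum_{F\in\cF\cap\cC}\binom{n}{|F|}.
\end{equation}

Apart from the explicit constant, the next bound is due to Griggs and Li \cite{GL1}, and to Carroll and Katona \cite{CK} for $t=2$.

\begin{lemma}\label{lem:fork}
We have $La^*(n,K_{t,1})=La^*(n,K_{1,t})\le(1+(t-1)\eps_n)N$.
\end{lemma}

\begin{proof}
Complementation gives the equality. Let $\cF$ be induced $K_{1,t}$-free, and condition on a set $A$, of size $a$, being the smallest member of $\cF\cap\cC$. The part of $\cC$ above $A$ is still uniformly random. For $1\le i\le n-a$, at most $t-1$ members of $\cF$ of size $a+i$ contain $A$, since they form an antichain. The expected contribution of each to the sum in (\ref{eq:weight}) is
\[
\frac{\binom{n}{a+i}}{\binom{n-a}{i}}=\frac{\binom{n+i}{a+i}}{\binom{n+i}{i}}\le\frac{2^iN}{\binom{n+i}{i}}=N\prod_{l=1}^i\frac{2l}{n+l},
\]
where the inequality comes from applying Pascal's rule $i$ times. No factor exceeds $1$, so these products sum over $i$ to at most $\frac2n+\frac8{n^2}+n\cdot\frac{48}{n^3}=\eps_n$. The set $A$ itself contributes at most $N$, and chains missing $\cF$ contribute nothing.
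\end{proof}

For members $A\subseteq B$ of $\cF$, let $d=|B\setminus A|$, let $x_i$ count the members of $\cF\cap[A,B]$ of size $|A|+i$, and put
\[
\lambda(A,B)=\sum_{i=0}^d x_i\Big/\binom di .
\]
Every term is at most $1$, so $\lambda(A,B)\le d+1$. Given that $A$ and $B$ are the smallest and largest members of $\cF\cap\cC$, the part of $\cC$ between them is uniformly random, and so the expectation of $|\cF\cap\cC|$ is $\lambda(A,B)$. Hence (\ref{eq:weight}) gives
\begin{equation}\label{eq:minmax}
|\cF|\le N\cdot\E\,\lambda(A,B)\le N\max_{A\subseteq B;\ A,B\in\cF}\lambda(A,B),
\end{equation}
where in the expectation $\lambda$ is read as $0$ if $\cC$ misses $\cF$.

The following lemma corresponds to the antichain estimates in \cite[Section 2]{P}.

\begin{lemma}\label{lem:ind}
(i) We have $La^*(n,D_4)\le4N$.

(ii) For every $c\in(0,1)$ there is an integer $m_c$ such that $La^*(n,D_s)\le mN$ whenever $m\ge m_c$ and $2\le s\le c\binom{m}{\lfloor m/2\rfloor}$.
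\end{lemma}

\begin{proof}
In (i) put $s=m=4$. Let $\cF$ be induced $D_s$-free and let $A\subseteq B$ be members of $\cF$. By (\ref{eq:minmax}) it suffices to show $\lambda(A,B)\le m$, which is trivial if $d<m$. So let $d\ge m$. Sets of equal size form an antichain, so $x_i\le s-1$ for all $i$.

(i) Taking the levels $0,d$ and the levels $1,d-1$ separately, we get
\[
\lambda(A,B)\le2+\frac6d+\frac{3(d-3)}{\binom d2}=4-\frac{2(d-3)(d-4)}{d(d-1)}\le4.
\]

(ii) Fix a positive integer $\ell$ with $\frac{\ell}{\ell+1}>c$, and put $k=\lfloor(m-\ell)/2\rfloor$. As $k$ stays within a bounded distance of $m/2$, the ratio $\binom mk/\binom{m}{\lfloor m/2\rfloor}$ tends to $1$ as $m\to\infty$. Thus for $m\ge m_c$ we have $k\ge2$ and
\begin{equation}\label{eq:s}
s\le\frac{\ell}{\ell+1}\binom mk\le\frac{m-2k}{m-2k+1}\binom mk.
\end{equation}
The $2k$ outer terms of $\lambda(A,B)$ are at most $1$, and the others are at most $s/\binom dk$. Hence
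\[
\lambda(A,B)\le2k+s\,g(d),\qquad\text{where }g(d)=(d-2k+1)\Big/\binom dk .
\]
For $d\ge m$ we have $y:=d-2k+1\ge2$, and
\[
\frac{g(d+1)}{g(d)}=\frac{(y+1)(y+k)}{y(y+2k)}\le1
\]
because $y+k\le yk$. So $g(d)\le g(m)$, and $s\,g(m)\le m-2k$ by (\ref{eq:s}).
\end{proof}

The non-induced counterpart is due to Griggs, Li and Lu \cite[Theorem 2.5]{GLL}. We include a proof.

\begin{lemma}\label{lem:weak}
For $u\ge0$ and $m,M,\beta$ as in (\ref{eq:par}), we have $La(n,D_u)\le\max\{m,\beta\}N$.
\end{lemma}

\begin{proof}
Let $A\subseteq B$ be members of a $D_u$-free family, so that $\sum x_i\le u+1$. If $d<m$, then $\lambda(A,B)\le m$. Let $d\ge m$. Since $0\le x_i\le\binom di$, we have
\[
\frac{x_i}{\binom di}\le\frac{x_i}M+\left(1-\frac{\binom di}M\right)^+ .
\]
The last term vanishes for $\lfloor m/2\rfloor\le i\le d-\lfloor m/2\rfloor$. Summing, and then using $\binom di\ge\binom mi$, we obtain
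\begin{equation}\label{eq:weak}
\lambda(A,B)\le\frac{u+1}M+2\sum_{i<\lfloor m/2\rfloor}\left(1-\frac{\binom di}M\right)^+
\le\frac{u+1}M+\sum_{i=0}^m\left(1-\frac{\binom mi}M\right)=\beta .
\end{equation}
Now apply (\ref{eq:minmax}).
\end{proof}

\section{Proofs}\label{sec:pr}

We regard Theorem~\ref{thm:two} as the case $j=0$, $h=f=2$ of Theorem~\ref{thm:main}. For Theorem~\ref{thm:weak} we put $h=m+f$.

\begin{proof}[Proof of the lower bounds]
The construction is that of \cite{P}, and rests on the residue classes used in \cite{GS,KT}. Put $(p,q)=(r-1,t-1)$ in the induced problem and $(p,q)=((r-2)^+,(t-2)^+)$ in the non-induced one. Let $k=\lfloor(n-h)/2\rfloor$, and classify sets by the sum of their elements modulo $n$. Let $\cF$ consist of the full levels $k+1,\dots,k+h$, the $p$ largest classes of level $k$, and the $q$ largest classes of level $k+h+1$. These last two levels have size $(1-O(1/n))N$, so
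\[
|\cF|\ge\Sigma(n,h)+\left(\frac{p+q}n-O(n^{-2})\right)N.
\]
Removing different elements from a set gives different residues, and so does adding different elements. Thus a $(k+1)$-set contains at most $p$ members of $\cF$ of size $k$, and a $(k+h)$-set lies in at most $q$ members of size $k+h+1$.

Suppose that $\cF$ contains a forbidden copy. Let $U$ be the union of its $r$ bottom sets and $V$ the intersection of its $t$ top sets, so $U\subseteq V$. If $r=1$, then $p=0$ and $|U|\ge k+1$. If $r\ge2$, then $|U|\ge k+2$. Indeed, a set of size at most $k+1$ contains at most $p+1$ members of $\cF$, which settles the non-induced case. It \textit{properly} contains at most $p$ members, which settles the induced case, where the bottom sets are incomparable and hence differ from $U$. Dually, $|V|\le k+h$, and $|V|\le k+h-1$ if $t\ge2$. Therefore
\begin{equation}\label{eq:room}
|V\setminus U|\le h-f-1.
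\end{equation}

In the non-induced case, $[U,V]$ contains the $s$ middle sets, the bottom set if $r=1$, and the top set if $t=1$. These are $u+2$ sets, so $|V\setminus U|\ge m=h-f$, contradicting (\ref{eq:room}).

In the induced case, let $U_0=U$ and let $U_i$ be the union of the $s_i$ sets in the $i$th middle level of the copy. Then $U_0\subseteq\dots\subseteq U_j\subseteq V$, and $[U_{i-1},U_i]$ contains an antichain of size $s_i$. Sperner's theorem gives $|U_i\setminus U_{i-1}|\ge m^*_{s_i}$. Hence $|V\setminus U|\ge h-f$, again contradicting (\ref{eq:room}).
\end{proof}

With the two partial levels left out, this argument works for all $n$ and $k$. So $e^*(P)\ge h$ in the induced case and $e(P)\ge h$ in the non-induced case. Since $\Sigma(n,l)=(l-O(1/n))N$ for fixed $l$, an upper bound $(h+O(1/n))N$ forces $e^*(P)=\pi^*(P)=h$, respectively $e(P)=\pi(P)=h$. Only the upper bounds remain.

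\begin{proof}[Proof of the upper bounds in Theorems~\ref{thm:two} and~\ref{thm:main}]
The poset $P$ is an induced subposet of
\[
K_{r,1}\otimes D_{s_1}\otimes\dots\otimes D_{s_j}\otimes K_{1,t},
\]
where the first fork is omitted if $r=1$ and the last if $t=1$. Exactly $f$ forks remain, so Lemmas~\ref{lem:glue} and~\ref{lem:fork} give
\begin{equation}\label{eq:main}
La^*(n,P)\le\bigl(f+(r+t-2)\eps_n\bigr)N+\sum_{i=1}^jLa^*(n,D_{s_i}).
\end{equation}
For $j=0$ this is the bound in Theorem~\ref{thm:two}.

For (ii), note that $m^*_4=4$ and that $m^*_s\to\infty$ as $s\to\infty$. Choose $s_c\ge2$ with $m^*_{s_c}\ge m_c$. Lemma~\ref{lem:ind} then bounds the $i$th summand in (\ref{eq:main}) by $m^*_{s_i}N$.

For (iii), take $m=m^*_{s_i}+1$. Then $s_i\le\binom{m-1}{\lfloor(m-1)/2\rfloor}\le\frac23\binom{m}{\lfloor m/2\rfloor}$. If $s_i$ is large, Lemma~\ref{lem:ind}(ii) with $c=2/3$ bounds the $i$th summand by $(m^*_{s_i}+1)N$.
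\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:weak}]
Consider $K_{r,1}\otimes D_u\otimes K_{1,t}$, omitting forks as before. It has $r$ minimal elements, $t$ maximal elements, and $u+f=s$ elements lying above all the former and below all the latter. So it contains a copy of $P$. As $La\le La^*$, Lemmas~\ref{lem:glue} and~\ref{lem:fork} give
\begin{equation}\label{eq:three}
La(n,P)\le\bigl(f+(r+t-2)\eps_n\bigr)N+La(n,D_u).
\end{equation}
Now apply Lemma~\ref{lem:weak}, noting that $\beta\le m$ exactly when $u\le2^m-M-1$.
\end{proof}

Finally, we remove the lower order term in Theorem~\ref{thm:weak}(2).

\begin{proof}[Proof of the last sentence of Theorem~\ref{thm:weak}]
Here $m\ge2$, $u\ge2$ and $m<\beta<m+1$. By (\ref{eq:three}) it suffices to show $La(n,D_u)\le(\beta-\eta+o(1))N$ for some constant $\eta>0$. Let $A\subseteq B$ be members of a $D_u$-free family $\cF$. We know that $\lambda(A,B)\le\beta$. There is a $\gamma>0$, depending only on $u$, such that $\lambda(A,B)\le\beta-\gamma$ in each of the following cases.
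\begin{itemize}
\item If $d<m$, or if $\lambda(A,B)$ is an integer, then $\lambda(A,B)\le m$.
\item If $d>m\ge4$, then $M\ge m+1$, and the term $i=1$ saves at least $2/M$ in the second inequality of (\ref{eq:weak}).
\item If $d>m$ and $m\in\{2,3\}$, then $\lambda(A,B)\le2+\frac{u-1}{m+1}$, whereas $\beta=2+\frac{u-1}m$.
\end{itemize}
By Ramsey's theorem \cite{R} there is an $R$ such that, for any $2$-coloring of the subsets of an $R$-set, some $m$-subset $S$ is \textit{homogeneous}: subsets of $S$ of equal size have equal color. Delete from $\cF$ the $o(N)$ sets of size greater than $n-R$.

Condition on the smallest member $A$ of $\cF\cap\cC$, and color each $T\subseteq[n]\setminus A$ according to whether $A\cup T\in\cF$. The next $m$ elements added by $\cC$ form a uniformly random $m$-subset $S$ of $[n]\setminus A$. Averaging over $R$-subsets shows that $S$ is homogeneous with probability at least $1/\binom Rm$. In that event the largest member $B$ of $\cF\cap\cC$ either has $d\ne m$, or equals $A\cup S$, which makes $\lambda(A,B)$ an integer. Thus $\E\,\lambda(A,B)\le\beta-\gamma/\binom Rm$, and (\ref{eq:minmax}) completes the proof.
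\end{proof}

\end{document}
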